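\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Global regularity for Yang--Mills--Schr\"odinger]{Global regularity of the Yang--Mills--Schr\"odinger initial-value problem in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that smooth solutions of the Yang--Mills--Schr\"odinger system
\begin{equation*}
\begin{cases}
i\partial_t\psi=H_A\psi,\qquad \partial_tA=E;\\
\partial_tE+\curl_AB=-J,\qquad \Div_AE=\rho,
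\end{cases}
\end{equation*}
on $\R^3$ and on $\T^3$ exist for all time. The gauge group is any compact Lie group, the data have arbitrary size, and $H_A$ is either the covariant Schr\"odinger operator or the Pauli operator.
\end{abstract}
\maketitle \tableofcontents

\section{Introduction}\label{s1}

Let $G$ be a compact Lie group, $\g$ its Lie algebra with an invariant inner product, and $V$ a finite dimensional unitary representation of $G$. Our subject is the Yang--Mills--Schr\"odinger initial-value problem, in the temporal gauge,
\begin{equation}\label{eq}
\begin{cases}
i\partial_t\psi=H_A\psi,\qquad \partial_tA=E;\\
\partial_tE+\curl_AB=-J,\qquad \Div_AE=\rho;\\
(A,E,\psi)(0)=\phi,
\end{cases}
\end{equation}
on $\Omega\times\R$, where $\Omega=\R^3$ or $\Omega=\T^3=(\R/2\pi\mathbb Z)^3$. The unknowns $A$ and $E$ are $\g$-valued vector fields, and $\psi$ takes values in $V$. We write $D_j=\partial_j+A_j$ for the covariant derivatives, $B$ for the magnetic field of $A$, and
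\begin{equation}\label{HJ}
H_A=-\Gamma_{jk}D_jD_k,\qquad \rho=\tfrac12m(\psi,i\psi),\qquad J_j=m(\psi,\Gamma_{jk}D_k\psi).
\end{equation}
The map $m:V\times V\to\g$ is defined by $\langle m(v,w),X\rangle=\mathrm{Re}\langle Xv,w\rangle$ for $X\in\g$. In the Schr\"odinger case $\Gamma_{jk}=\delta_{jk}$. In the Pauli case $V=\mathbb C^2\otimes V_0$, the group acts on $V_0$, and $\Gamma_{jk}=\sigma_j\sigma_k$, where $\sigma_j$ are the Pauli matrices. The system describes non-relativistic matter moving in the gauge field it generates. Couplings of this type are used to model heavy quarks \cite{CaLe}, and they are the starting point of recent work on the stability of matter in classical non-abelian gauge fields \cite{ReSoSt}.

For $\psi=0$ the system reduces to the Yang--Mills equations. Local solutions were constructed by Segal \cite{Se}, and global regularity was proved by Eardley and Moncrief \cite{EaMo}; see \cite{ChSh} for curved space-times. Global well-posedness in the energy space is due to Klainerman and Machedon \cite{KlMa2}, with a second proof by Oh \cite{Oh}.

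For $G=U(1)$ one obtains the Maxwell--Schr\"odinger system. On $\R^3$ it has global weak solutions \cite{GuNaSt} and global strong solutions \cite{NaWa2}, and it is globally well-posed in the energy space \cite{BeTa}. Global weak solutions of the Maxwell--Pauli system were constructed in \cite{Ki}. We are not aware of a global regularity result for \eqref{eq} when $G$ is non-abelian and $\psi\neq0$, and the arguments above do not carry over directly. The proofs in \cite{EaMo} and \cite{KlMa2} depend on the energy flux through light cones and on finite speed of propagation, while $\psi$ transports energy at arbitrarily high speed. The proofs in \cite{NaWa2} and \cite{BeTa} depend on a global Coulomb gauge, in which the field equation is linear. For a non-abelian group the field interacts with itself, and the global Coulomb gauge is under control only for small fields. Here we prove global regularity for every compact group and for data of any size.

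For integers $s\geq2$ let
\begin{equation*}
\bH^s=H^s(\Omega)\times H^{s-1}(\Omega)\times H^s(\Omega),\qquad \bH^\infty=\bigcap_{s\geq 2}\bH^s,
\end{equation*}
be the spaces of triples $u=(A,E,\psi)$. A triple is \emph{admissible} if it satisfies the Gauss law $\Div_AE=\rho$. By a \emph{solution} on an interval $I$ we mean a solution of \eqref{eq} in $C(I:\bH^\infty)$. Solutions conserve the charge and the energy,
\begin{equation}\label{cons}
Q=\|\psi\|_{L^2}^2,\qquad \mathcal E=\|E\|_{L^2}^2+\|B\|_{L^2}^2+\langle H_A\psi,\psi\rangle_{L^2}.
\end{equation}
It follows (see section \ref{s2}) that there is $M\geq1$, an increasing function of $Q+\mathcal E$, such that
\begin{equation}\label{M}
\|E\|_{L^2}+\|B\|_{L^2}+\|\psi\|_{L^2}+\|D\psi\|_{L^2}\leq M\quad\text{at all times}.
\end{equation}

\begin{theorem}\label{Main}
(a) For every admissible $\phi\in\bH^\infty$, the initial-value problem \eqref{eq} has exactly one solution
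\begin{equation*}
u=S(\phi)\in C(\R:\bH^\infty).
\end{equation*}
For $T>0$ and $s\in\{2,4,6,\ldots\}$ this solution satisfies
\begin{equation}\label{bound}
\sup_{|t|\leq T}\|u(t)\|_{\bH^s}\leq C(T,s,\|\phi\|_{\bH^s}).
\end{equation}

(b) For every $T>0$, the map $S$ is continuous from the set of admissible data in $\bH^\infty$ to $C([-T,T]:\bH^\infty)$.
\end{theorem}

The proof uses no null structure, and no dispersion beyond short times. This is why it applies to the torus as well. We do not address well-posedness in the energy space, and we do not track the growth in $T$ of the constant in \eqref{bound}.

Let us describe the argument. With $F=(E,B)$, the quantity to be controlled is the gauge invariant norm
\begin{equation}\label{Z}
Z=\big(4+\|DF\|_{L^2}^2+\|H_A\psi\|_{L^2}^2\big)^{1/2},
\end{equation}
which is one derivative above the energy. In a suitable gauge we define a function $h(t)\geq1$ which dominates the $L^\infty$ norms of the potential and of $\psi$, and we prove that
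\begin{equation}\label{scheme}
\begin{cases}
&|\partial_tZ|\lesssim hZ;\\
&\int_Ih^2\,dt\lesssim\log\sup_IZ\quad\text{ for every interval }I\text{ with }\int_Ih\,dt=1.
\end{cases}
\end{equation}
By the first inequality, $Z$ grows by at most a fixed factor on each such interval. By the second, the $l$-th consecutive interval has length $\gtrsim1/l$. Since the harmonic series diverges, only finitely many intervals fit into a bounded time. This is a logarithmic Gronwall argument in the tradition of \cite{BrGa}.

There is no room in \eqref{scheme}: the argument would fail with a higher power of the logarithm. For the gauge field, the second inequality rests on the endpoint $L^2_tL^\infty_x$ estimate for the wave equation. This estimate is false \cite{KlMa1}, but Joly, M\'etivier and Rauch \cite{JoMeRa} showed that it holds with a loss of only the square root of a logarithm. For $\psi$ we use Strichartz estimates on time intervals whose length depends on the frequency. This technique appears in \cite{BuGeTz} and \cite{KoTz}, is combined with energy estimates in \cite{IoKeTa}, and was applied to the Maxwell--Schr\"odinger system in \cite{NaWa2}. Following an idea of Tataru \cite{Ta}, we adapt the intervals to the coefficients: at frequency $2^k$ we divide $I$ into $2^k$ pieces which carry equal parts of $\int_Ih\,dt$.

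It remains to find a gauge in which the energy controls the potential in $H^1$. The temporal gauge does not obviously do this, and Uhlenbeck's gauge \cite{Uh} is local in space. We use instead the fact that in the temporal gauge $A$ is Lipschitz in time with values in $L^2$. We impose a Coulomb-type condition relative to the initial connection, with a mass term that removes the difficulties at low frequencies. This gauge is global in space and exists for a time which depends only on $M$. The bounds in it depend on the initial connection, but this is harmless, since the lifespan of the gauge does not.

Section \ref{s2} contains the notation and some standard inequalities. In section \ref{s3} we state the four propositions on which the proof is based, and in section \ref{s4} we deduce Theorem \ref{Main} from them. The two inequalities in \eqref{scheme} are proved in sections \ref{s5} and \ref{s6}. The gauge is constructed in section \ref{s7}, and the local theory is developed in section \ref{s8}.

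\section{Notation and definitions}\label{s2}

Repeated indices are summed over $\{1,2,3\}$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Constants denoted by $C$ depend only on $\Omega,\g,V,\Gamma$, unless we indicate otherwise. We realize $G$ as a group of unitary matrices in such a way that its action on $V$ is a diagonal block. The algebra $\g$ acts on $V$ by the derived representation and on itself by brackets, and $D_j=\partial_j+A_j$ is understood accordingly. For $\g$-valued vector fields let
\begin{equation*}
[X\cdot Y]=[X_j,Y_j],\qquad [X\times Y]_j=\epsilon_{jkl}[X_k,Y_l],
\end{equation*}
and
\begin{equation*}
\Div_AX=\Div X+[A\cdot X],\quad \curl_AX=\curl X+[A\times X],\quad B=\curl A+\tfrac12[A\times A].
\end{equation*}
Then $[D_j,D_k]=\epsilon_{jkl}B_l$ and $\Div_AB=0$. If $\partial_tA=E$, then $\partial_tB=\curl_AE$.

We use only that the matrices $\Gamma_{jk}$ commute with $G$ and satisfy
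\begin{equation}\label{Gamma}
\Gamma_{jk}^*=\Gamma_{kj},\qquad\Gamma_{jk}+\Gamma_{kj}=2\delta_{jk},\qquad\langle\Gamma_{jk}v_k,v_j\rangle\geq0\ \text{ for }v_1,v_2,v_3\in V.
\end{equation}
Thus $H_A$ is symmetric and nonnegative, and $H_A=-D_jD_j-\frac12\epsilon_{jkl}\Gamma_{jk}B_l$. The map $m$ is equivariant and antisymmetric, and $m(v,iw)=m(w,iv)$. In particular $m(D_j\psi,\Gamma_{jk}D_k\psi)=0$. Hence the equation $i\partial_t\psi=H_A\psi$ implies
\begin{equation}\label{cont}
\partial_t\rho=m(\psi,H_A\psi)=-\Div_AJ.
\end{equation}
For a solution, $\partial_t\langle H_A\psi,\psi\rangle=2\langle J,E\rangle=-\partial_t\|F\|_2^2$, which proves that $\mathcal E$ is conserved. The conservation of $Q$ follows from the symmetry of $H_A$.

The inequality $|\nabla|f||\leq|Df|$ gives the covariant Sobolev inequality
\begin{equation}\label{Kato}
\|f\|_6\leq C(\|Df\|_2+\|f\|_2),
\end{equation}
with a constant independent of $A$. Therefore
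\begin{equation*}
\|D\psi\|_2^2\leq\mathcal E+C\|B\|_2\|\psi\|_4^2\leq\mathcal E+C\mathcal E^{1/2}Q^{1/4}(\|D\psi\|_2+Q^{1/2})^{3/2},
\end{equation*}
and \eqref{M} follows.

A $G$-valued function $g(x,t)$ transforms a solution by the rule
\begin{equation}\label{gt}
A\mapsto g^{-1}Ag+g^{-1}\nabla g,\qquad F\mapsto g^{-1}Fg,\qquad\psi\mapsto g^{-1}\psi.
\end{equation}
With $A_0=g^{-1}\partial_tg$ and $D_0=\partial_t+A_0$, the transformed fields satisfy
\begin{equation}\label{eqg}
\begin{cases}
iD_0\psi=H_A\psi,\qquad\partial_tA=E+DA_0;\\
D_0E+\curl_AB=-J,\qquad D_0B=\curl_AE;\\
\Div_AE=\rho,\qquad\Div_AB=0.
\end{cases}
\end{equation}
The pointwise norms of $F$, $\psi$ and their covariant derivatives are unchanged, and so is $Z$.

We will need the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|f\|_\infty+\|\nabla f\|_3\leq C\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2},\qquad\|\nabla f\|_4^2\leq C\|f\|_\infty\|\nabla^2f\|_2.
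\end{equation}
Both $H_A\psi+\Delta\psi$ and $D^2\psi-\nabla^2\psi$ are sums of terms of the form $A\nabla\psi$, $(\nabla A)\psi$ and $A^2\psi$. By \eqref{GN}, their $L^2$ norms are at most $C(\|A\|_{H^1})\|\psi\|_{H^1}^{1/2}\|\psi\|_{H^2}^{1/2}$. Consequently
\begin{equation}\label{ell}
\|\psi\|_{H^2}+\|D^2\psi\|_2\leq C(\|A\|_{H^1})\,(\|H_A\psi\|_2+\|\psi\|_2).
\end{equation}

On $\T^3$ we let negative powers of $\Delta$ annihilate the constants, and we write $|x|$ for the distance to the origin. Let
\begin{equation*}
\cR=-\Delta^{-1}\curl.
\end{equation*}
Every vector field decomposes as
\begin{equation}\label{Hodge}
X=\cR\curl X+\nabla\Delta^{-1}\Div X+X^\flat,\qquad\cR\curl=\curl\cR,
\end{equation}
where $X^\flat$ is the mean of $X$ on $\T^3$, and $X^\flat=0$ on $\R^3$. The kernels of $(1-\Delta)^{-1}$ and $\nabla\Delta^{-1}$ are $O(|x|^{-1})$ and $O(|x|^{-2})$. Hardy's inequality $\||x-\cdot|^{-1}f\|_2\leq C\|f\|_{H^1}$ therefore gives
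\begin{equation}\label{Hardy}
\|(1-\Delta)^{-1}(f_1f_2)\|_\infty\leq C\|f_1\|_{H^1}\|f_2\|_2,\quad\|\nabla\Delta^{-1}(f_1f_2)\|_\infty\leq C\|f_1\|_{H^1}\|f_2\|_{H^1}.
\end{equation}
By the H\"older and Hardy--Littlewood--Sobolev inequalities,
\begin{equation}\label{HLS}
\|\nabla\Delta^{-1}f\|_\infty\leq C\|f\|_{H^1},\qquad\|\nabla\Delta^{-1}f\|_4\leq C\|f\|_{12/7}.
\end{equation}

Finally, fix a smooth, real, radial function $\eta$, supported in $\{|\xi|\leq2\}$ and equal to $1$ on $\{|\xi|\leq1\}$. For $n\geq0$ let $P_{\leq n}$ be the Fourier multiplier with symbol $\eta(2^{-n}\xi)$. Let $P_0=P_{\leq0}$ and $P_k=P_{\leq k}-P_{\leq k-1}$ for $k\geq1$.

\section{Gauge, short-time and energy estimates}\label{s3}

We state our results for positive times; negative times are handled in the same way. The first proposition reduces Theorem \ref{Main} to a bound on $Z$.

\begin{proposition}\label{Ploc}
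(a) If $\phi\in\bH^\infty$ is admissible, then \eqref{eq} has a solution on $[0,T]$ for some $T=T(\|\phi\|_{\bH^4})>0$. Any two solutions $u,u'$ on an interval $[0,T]$, with $\bH^4$ norms at most $K$, satisfy
\begin{equation}\label{Lip}
\sup_{t\in[0,T]}\|u(t)-u'(t)\|_{H^1\times H^1\times H^2}\leq C(T,K)\|u(0)-u'(0)\|_{\bH^2}.
\end{equation}

(b) If $u$ is a solution on $[0,T]$ and $Z\leq K$ on $[0,T]$, then for $s\in\{2,4,6,\ldots\}$
\begin{equation*}
\sup_{t\in[0,T]}\|u(t)\|_{\bH^s}\leq C(T,K,s,\|\phi\|_{\bH^s}).
\end{equation*}
\end{proposition}

In the next three propositions $u$ is a solution with $\|\phi\|_{\bH^2}\leq R$, and the constants implicit in the symbol $\lesssim$ \emph{may depend on $R$}. Note that $M+Z(0)\lesssim1$.

\begin{proposition}\label{Pgauge}
There is $\delta=\delta(M)\in(0,1]$ with the following property. If $u$ is a solution on $[0,T]$ and $T\leq\delta$, then there is a $G$-valued function $g$, with $g-1\in C^1([0,T]:H^3)$, such that the transformed fields \eqref{gt} satisfy, on $[0,T]$,
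\begin{equation}\label{low}
\|A\|_{H^1}+\|\psi\|_{H^1}+\|A_0\|_\infty+\|A-\cR B\|_\infty\lesssim1
\end{equation}
and
\begin{equation}\label{high}
\|A\|_{H^2}+\|F\|_{H^1}+\|\psi\|_{H^2}+\|D^2\psi\|_2\lesssim Z.
\end{equation}
\end{proposition}

In this gauge we define the continuous function
\begin{equation}\label{h}
h(t)=1+\|\cR E(t)\|_\infty+\|\cR B(t)\|_\infty+\|\psi(t)\|_\infty.
\end{equation}
By \eqref{low},
\begin{equation}\label{Ah}
\|A\|_\infty+\|A_0\|_\infty\lesssim h.
\end{equation}

\begin{proposition}\label{Pshort}
In the setting of Proposition \ref{Pgauge}, every compact interval $I\subseteq[0,T]$ with $\int_Ih\,dt=1$ satisfies
\begin{equation}\label{short}
\int_Ih^2\,dt\lesssim\log\sup_IZ.
\end{equation}
\end{proposition}

\begin{proposition}\label{Penergy}
In the setting of Proposition \ref{Pgauge},
\begin{equation}\label{energy}
|\partial_tZ|\lesssim hZ\quad\text{ on }[0,T].
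\end{equation}
\end{proposition}

\section{Proof of the main theorem}\label{s4}

Consider first a solution on $[0,T]$ with $T\leq\delta(M)$ and $\|\phi\|_{\bH^2}\leq R$. We claim that
\begin{equation}\label{claim}
\sup_{[0,T]}Z\leq C(R).
\end{equation}
With $h$ as in \eqref{h}, choose times $0=t_0<t_1<\ldots<t_L\leq T$, where $L\geq0$, such that
\begin{equation*}
\int_{t_{l-1}}^{t_l}h\,dt=1\ \text{ for }1\leq l\leq L,\qquad\int_{t_L}^Th\,dt<1.
\end{equation*}
Let $I_l=[t_{l-1},t_l]$. Proposition \ref{Penergy} and the bound $Z(0)\lesssim1$ give
\begin{equation}\label{logZ}
\log\sup_{I_l}Z\lesssim l,\qquad\log\sup_{[0,T]}Z\lesssim L+1.
\end{equation}
By the Cauchy--Schwarz inequality and Proposition \ref{Pshort},
\begin{equation*}
1=\Big(\int_{I_l}h\,dt\Big)^2\leq|I_l|\int_{I_l}h^2\,dt\lesssim l\,|I_l|.
\end{equation*}
Hence $\sum_{l=1}^L1/l\lesssim T\leq1$. This bounds $L$ in terms of $R$, and \eqref{claim} follows from \eqref{logZ}.

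By \eqref{claim} and Proposition \ref{Ploc} (b), the $\bH^2$ norm of $u$ on $[0,T]$ is also bounded in terms of $R$. Now let $u$ be a solution on an interval $[0,T]$ of any length. The number $\delta(M)$ depends only on conserved quantities, so we can repeat the argument on $\lceil T/\delta\rceil$ consecutive intervals. We obtain
\begin{equation*}
\sup_{[0,T]}Z\leq C(T,\|\phi\|_{\bH^2}).
\end{equation*}
Another application of Proposition \ref{Ploc} (b) gives \eqref{bound} on $[0,T]$. In particular the $\bH^4$ norm cannot become unbounded in finite time, and Proposition \ref{Ploc} (a) extends the solution to all times. Uniqueness follows from \eqref{Lip}. This proves part (a). Part (b) follows by interpolating between \eqref{Lip} and \eqref{bound}. \qed

\section{Short-time linear estimates}\label{s5}

The two lemmas in this section concern the free Maxwell and Schr\"odinger evolutions. The first is essentially the estimate of \cite{JoMeRa}. We include a proof which covers both choices of $\Omega$.

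\begin{lemma}\label{Lwave}
Let $I$ be a compact interval with $|I|\leq1$, and let $X\in C^1(I:H^1)$ be a complex vector field which solves $\partial_tX+i\curl X=f$. Then, for $n\geq1$ and $t_1\in I$,
\begin{equation}\label{wave}
\|P_{\leq n}\cR X\|_{L^2_IL^\infty}\leq Cn^{1/2}\big(\|X(t_1)\|_2+\|f\|_{L^1_IL^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality we may take $f=0$. We may also take $t_1=0$. The field $U=\cR X$ is divergence free, has mean zero if $\Omega=\T^3$, and satisfies $\partial_tU=-i\curl U$. Thus $U$ solves the wave equation, and $\|\nabla U(0)\|_2+\|\partial_tU(0)\|_2\leq2\|X(0)\|_2$. It suffices to show that the operator
\begin{equation*}
\mathcal W(f_0,f_1)(t)=P_{\leq n}|\nabla|^{-1}\big(\cos(t|\nabla|)f_0+\sin(t|\nabla|)f_1\big)
\end{equation*}
maps $L^2\times L^2$ to $L^2_IL^\infty$ with norm at most $Cn^{1/2}$. We have
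\begin{equation*}
\mathcal W\mathcal W^*w(t)=\int_IP_{\leq n}^2K_{t-t'}w(t')\,dt',
\end{equation*}
where
\begin{equation*}
K_\tau=\frac{\cos(\tau|\nabla|)}{-\Delta}=(-\Delta)^{-1}-\int_0^{|\tau|}\frac{\sin(r|\nabla|)}{|\nabla|}\,dr.
\end{equation*}
On $\R^3$, Kirchhoff's formula shows that the last integral has kernel $(4\pi|x|)^{-1}\mathbf 1_{|x|\leq|\tau|}$. Therefore $K_\tau$ has kernel $(4\pi|x|)^{-1}\mathbf 1_{|x|>|\tau|}$. On $\T^3$ the same holds up to an error which is bounded uniformly for $|\tau|\leq1$. Indeed, the Green function is $(4\pi|x|)^{-1}+O(1)$, Kirchhoff's formula is unchanged for $r\leq1$, and removing the mean changes the kernel by $O(1)$. In both cases the kernel of $K_\tau$ is bounded by $C(|x|+|\tau|)^{-1}$.

The kernel of $P_{\leq n}^2$ is bounded by $C2^{3n}(1+2^n|x|)^{-4}$. It follows that
\begin{equation*}
\|P_{\leq n}^2K_\tau\|_{L^1\to L^\infty}\leq C\min(|\tau|^{-1},2^n),\qquad|\tau|\leq1.
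\end{equation*}
The integral of the right-hand side over $|\tau|\leq1$ is at most $Cn$. By Young's inequality, $\mathcal W\mathcal W^*$ maps $L^2_IL^1$ to $L^2_IL^\infty$ with norm at most $Cn$, and the lemma follows.
\end{proof}

For the Schr\"odinger equation we use the endpoint Strichartz estimate
\begin{equation}\label{Str}
\|e^{it\Delta}P_kf\|_{L^2_{I'}L^6}\leq C\|P_kf\|_2\quad\text{ for }k\geq0\text{ and intervals }I'\text{ with }|I'|\leq2^{-k}.
\end{equation}
On $\R^3$ this holds for all intervals \cite{KeTa}. On $\T^3$ it is a case of the semiclassical Strichartz estimates of \cite{BuGeTz}.

\begin{lemma}\label{Lschr}
Let $I$ be a compact interval and $h:I\to[1,\infty)$ a continuous function with $\int_Ih\,dt=1$. Let $\psi\in C^1(I:H^2)$ solve $i\partial_t\psi+\Delta\psi=f$, and suppose that
\begin{equation*}
\|\psi(t)\|_{H^1}\leq K,\qquad\|f(t)\|_2\leq Kh(t)\quad\text{ for }t\in I.
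\end{equation*}
Then
\begin{equation}\label{schr}
\sum_{k\geq0}\|P_k\psi\|_{L^2_IL^\infty}^2\leq CK^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$ and divide $I$ into $2^k$ intervals $I'$ with $\int_{I'}h\,dt=2^{-k}$. Since $h\geq1$, each has length at most $2^{-k}$. Choose $t'\in I'$ where $\|P_k\psi(t)\|_2$ is smallest. By \eqref{Str}, Duhamel's formula and the Cauchy--Schwarz inequality,
\begin{equation*}
\begin{split}
\|P_k\psi\|_{L^2_{I'}L^6}^2&\leq C\|P_k\psi(t')\|_2^2+C\|P_kf\|_{L^1_{I'}L^2}^2\\
&\leq C2^k\int_{I'}h\|P_k\psi\|_2^2\,dt+C2^{-k}\int_{I'}h^{-1}\|P_kf\|_2^2\,dt.
\end{split}
\end{equation*}
We sum over $I'$ and use Bernstein's inequality $\|P_k\psi\|_\infty^2\leq C2^k\|P_k\psi\|_6^2$. This gives
\begin{equation*}
\|P_k\psi\|_{L^2_IL^\infty}^2\leq C\int_I\big(h\,2^{2k}\|P_k\psi\|_2^2+h^{-1}\|P_kf\|_2^2\big)\,dt.
\end{equation*}
The sum over $k$ of the right-hand side is at most $CK^2\int_Ih\,dt=CK^2$.
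\end{proof}

\begin{proof}[Proof of Proposition \ref{Pshort}]
We work in the gauge of Proposition \ref{Pgauge}. Note that $|I|\leq1$. Let $X=B+iE$. By \eqref{eqg},
\begin{equation*}
\partial_tX+i\curl X=f_1,\qquad|f_1|\leq C(|A_0|+|A|)|F|+C|\psi||D\psi|.
\end{equation*}
By \eqref{M} and \eqref{Ah} we have $\|f_1\|_2\lesssim h$, so $\|f_1\|_{L^1_IL^2}\lesssim1$. We apply Lemma \ref{Lwave} to each component of $X$ in a basis of $\g$ and take real and imaginary parts:
\begin{equation}\label{sh1}
\|P_{\leq n}\cR E\|_{L^2_IL^\infty}+\|P_{\leq n}\cR B\|_{L^2_IL^\infty}\lesssim n^{1/2}.
\end{equation}

Next, $i\partial_t\psi+\Delta\psi=f_2$, where $f_2=(H_A+\Delta)\psi-iA_0\psi$. By \eqref{low} and \eqref{Ah},
\begin{equation*}
\|f_2\|_2\lesssim\|A\|_\infty\|\nabla\psi\|_2+\|\nabla A\|_2\|\psi\|_\infty+\|A\|_6^2\|\psi\|_6+\|A_0\|_\infty\|\psi\|_2\lesssim h.
\end{equation*}
Lemma \ref{Lschr} and the Cauchy--Schwarz inequality in $k$ give
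\begin{equation}\label{sh2}
\|P_{\leq n}\psi\|_{L^2_IL^\infty}\lesssim n^{1/2}.
\end{equation}

For the high frequencies, Bernstein's inequality and \eqref{high} give
\begin{equation}\label{sh3}
\|(1-P_{\leq n})\cR F\|_\infty+\|(1-P_{\leq n})\psi\|_\infty\lesssim2^{-n/2}Z.
\end{equation}
Let $n$ be the smallest integer with $2^{n/2}\geq\sup_IZ$. Since $Z\geq2$, we have $1\leq n\leq C\log\sup_IZ$. Now \eqref{short} follows from \eqref{sh1}, \eqref{sh2} and \eqref{sh3}.
\end{proof}

\section{Energy estimates}\label{s6}

In this section we prove Proposition \ref{Penergy}. We differentiate $Z$ in the temporal gauge, where $[\partial_t,D_k]=E_k$. Applying $D_k$ to the field equations, we obtain
\begin{equation*}
\begin{cases}
\partial_tD_kE+\curl_AD_kB=-D_kJ+O(|F|^2);\\
\partial_tD_kB-\curl_AD_kE=O(|F|^2),
\end{cases}
\end{equation*}
with $|DJ|\leq C(|D\psi|^2+|\psi||D^2\psi|)$. For the wave function,
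\begin{equation*}
i\partial_t(H_A\psi)=H_A(H_A\psi)-i\Gamma_{jk}\big(E_jD_k\psi+D_j(E_k\psi)\big),
\end{equation*}
and the last term is bounded by $C(|E||D\psi|+|DE||\psi|)$. The operators $\curl_A$ and $H_A$ are symmetric in $L^2$. Therefore
\begin{equation}\label{dZ}
|\partial_tZ|\leq C\Big(\|F\|_4^2+\|D\psi\|_4^2+\|\psi\|_\infty\big(\|D^2\psi\|_2+\|DF\|_2\big)\Big).
\end{equation}

Both sides of \eqref{dZ} are gauge invariant, so we may estimate the right-hand side in the gauge of Proposition \ref{Pgauge}. The last term is $\lesssim hZ$ by \eqref{high}. By \eqref{GN}, \eqref{low} and \eqref{high},
\begin{equation*}
\|D\psi\|_4^2\lesssim\|\nabla\psi\|_4^2+\|A\|_6^2\|\psi\|_{12}^2\lesssim\|\psi\|_\infty\|\psi\|_{H^2}+\|\psi\|_\infty\|\psi\|_6\lesssim hZ.
\end{equation*}

It remains to bound $\|X\|_4^2$ for $X\in\{E,B\}$. We use the decomposition \eqref{Hodge}. The mean is $\lesssim1$. For the divergence free part, \eqref{GN} gives
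\begin{equation*}
\|\curl\cR X\|_4^2\lesssim\|\cR X\|_\infty\|\nabla X\|_2\lesssim hZ.
\end{equation*}
For the gradient part we use the constraints in \eqref{eqg}, which give $|\Div X|\leq C(|A||F|+|\psi|^2)$. By \eqref{HLS} and the inequality $\|F\|_{12/5}\leq\|F\|_2^{3/4}\|F\|_6^{1/4}$,
\begin{equation*}
\|\nabla\Delta^{-1}\Div X\|_4\lesssim\|A\|_6\|F\|_{12/5}+\|\psi\|_{24/7}^2\lesssim Z^{1/4}.
\end{equation*}
Thus $\|F\|_4^2\lesssim hZ$, and \eqref{energy} follows. \qed

\section{Construction of the gauge}\label{s7}

In this section we prove Proposition \ref{Pgauge}. We denote the given temporal gauge fields by $A^{\rm t},E^{\rm t}$, and reserve $A,E,B,\psi$ for the transformed fields. Let $\bar A=A^{\rm t}(0)$, with covariant derivative $\bar D$ and magnetic field $\bar B$. We set
\begin{equation*}
a=A-\bar A,\qquad\|f\|_*=\|\bar Df\|_2+\|f\|_2.
\end{equation*}
By \eqref{Kato}, $\|f\|_6\leq C\|f\|_*$ with $C$ independent of $\bar A$. The norm $\|\cdot\|_*$ is equivalent to the $H^1$ norm, with constants depending on $R$. Our gauge condition is
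\begin{equation}\label{gc}
\partial_t\Div_{\bar A}a=A_0,\qquad a(0)=0.
\end{equation}

\medskip
\noindent\textbf{Step 1: local existence.} For a $\g$-valued vector field $a\in H^2$ let
\begin{equation*}
L_a\varphi=\varphi-\bar D_j\big(\bar D_j\varphi+[a_j,\varphi]\big).
\end{equation*}
There is $\eps>0$, independent of $\bar A$, such that
\begin{equation}\label{coer}
\langle L_a\varphi,\varphi\rangle\geq\tfrac12\|\varphi\|_*^2-C\|a\|_3\|\varphi\|_*^2\geq\tfrac14\|\varphi\|_*^2\quad\text{ if }\|a\|_3<\eps.
\end{equation}
For such $a$, the Lax--Milgram lemma shows that $L_a:H^1\to H^{-1}$ is invertible. Since $H^2$ acts by multiplication on $H^1$ and $H^2$, elliptic regularity shows that $L_a:H^3\to H^1$ is invertible too. The norm of the inverse is bounded in terms of $\bar A$ and $\|a\|_{H^2}$.

Let $\Pi$ be a real linear projection from matrices onto $\g$. For a matrix-valued function $g\in1+H^3$ define
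\begin{equation*}
a[t,g]=\Pi\big(g^*A^{\rm t}(t)g+g^*\nabla g\big)-\bar A,\qquad\varphi[t,g]=L_{a[t,g]}^{-1}\bar D_j\Pi\big(g^*E^{\rm t}_j(t)g\big).
\end{equation*}
Then $\varphi$ is a smooth $H^3$-valued function on the open set $\mathcal U=\{(t,g):\|a[t,g]\|_3<\eps\}$, which contains $(0,1)$. We solve the ordinary differential equation
\begin{equation}\label{ode}
\partial_tg=g\,\varphi[t,g],\qquad g(0)=1,
\end{equation}
in $\mathcal U$, on its maximal interval of existence in $[0,T]$. Since $\varphi$ is $\g$-valued, $g$ is $G$-valued, and the projections $\Pi$ can be omitted. The transformed fields satisfy $A_0=\varphi$ and
\begin{equation}\label{A0}
A_0=\bar D_j(D_jA_0+E_j).
\end{equation}
Since $\partial_ta=E+DA_0$, this gives \eqref{gc}.

\medskip
\noindent\textbf{Step 2: bounds independent of $\bar A$.} We pair the equation $L_aA_0=\bar D_jE_j$ with $A_0$. By \eqref{coer} and \eqref{M},
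\begin{equation}\label{A0H1}
\|A_0\|_*\leq4M,\qquad\|\partial_ta\|_2\leq\|E\|_2+\|\bar DA_0\|_2+C\|a\|_3\|A_0\|_6\leq CM.
\end{equation}
Integrating in time and using \eqref{gc}, we obtain
\begin{equation}\label{aL2}
\|a\|_2+\|\Div_{\bar A}a\|_*\leq CM\delta.
\end{equation}
An integration by parts gives
\begin{equation*}
\|\bar Da\|_2^2\leq\|\curl_{\bar A}a\|_2^2+\|\Div_{\bar A}a\|_2^2+C\|\bar B\|_2\|a\|_4^2.
\end{equation*}
Here $\curl_{\bar A}a=B-\bar B-\frac12[a\times a]$, and $\|a\|_4^2\leq\|a\|_3\|a\|_6\leq C\eps\|a\|_*$. Therefore
\begin{equation*}
\|a\|_*^2\leq CM^2+C\eps^2\|a\|_*^2+CM\eps\|a\|_*.
\end{equation*}
If $\eps$ is small enough, we conclude that $\|a\|_*\leq CM$. Together with \eqref{aL2} this yields
\begin{equation}\label{aL3}
\|a\|_3\leq\|a\|_2^{1/2}\|a\|_6^{1/2}\leq CM\delta^{1/2}\leq\eps/2,
\end{equation}
provided that $\delta=cM^{-2}$ with $c$ small. This is our choice of $\delta$.

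\medskip
\noindent\textbf{Step 3: proof of \eqref{low} and \eqref{high}.} From now on constants may depend on $R$. We have $\|\bar A\|_{H^2}\leq R$ and
\begin{equation*}
\Div A=\Div\bar A+\Div_{\bar A}a-[\bar A\cdot a].
\end{equation*}
Step 2 therefore gives
\begin{equation}\label{H1}
\|A\|_{H^1}+\|A_0\|_{H^1}+\|\Div A\|_{H^1}\lesssim1.
\end{equation}
For $f\in\{\psi,E,B\}$ we have $\|\nabla f\|_2\leq\|Df\|_2+C\|A\|_3\|f\|_6$. By \eqref{Kato} it follows that $\|\psi\|_{H^1}\lesssim1$ and $\|F\|_{H^1}\lesssim Z$. The bounds on $\psi$ in \eqref{high} follow from \eqref{ell}. Moreover, by \eqref{H1} and \eqref{GN},
\begin{equation*}
\|A\|_{H^2}\lesssim1+\|\curl A\|_{H^1}\lesssim1+\|B\|_{H^1}+\|A\|_\infty\|A\|_{H^1}\lesssim Z+\|A\|_{H^2}^{1/2}.
\end{equation*}
This proves \eqref{high}.

We turn to the $L^\infty$ bounds. Using the Gauss law, we rewrite \eqref{A0} as
\begin{equation*}
(1-\Delta)A_0=[\Div A,A_0]+[A\cdot\nabla A_0]+\rho-[A\cdot E]+[\bar A\cdot(DA_0+E)].
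\end{equation*}
Each term on the right is the product of a function bounded in $H^1$ and a function bounded in $L^2$. Hence $\|A_0\|_\infty\lesssim1$ by \eqref{Hardy}. Finally, \eqref{Hodge} gives
\begin{equation*}
A-\cR B=-\tfrac12\cR[A\times A]+\nabla\Delta^{-1}\Div A+A^\flat.
\end{equation*}
This is bounded in $L^\infty$ by \eqref{Hardy}, \eqref{HLS} and \eqref{H1}, which completes the proof of \eqref{low}.

\medskip
\noindent\textbf{Step 4: continuation.} It remains to show that the solution of \eqref{ode} exists on all of $[0,T]$. Here constants may depend on the solution $u$. The function $Z$ is bounded on $[0,T]$, so \eqref{high} bounds $A$ in $H^2$ on the maximal interval. We have $\|g-1\|_2\leq C\int_0^t\|A_0\|_2\,dt'$, and the entries of $g$ are bounded by $1$. Differentiating the identity
\begin{equation*}
\nabla g=gA-A^{\rm t}g
\end{equation*}
twice, we see that $g-1$ is bounded in $H^3$. Then $\partial_tg=g\varphi$ is bounded in $H^3$ as well. So $g$ has a limit at the right endpoint of the maximal interval, and this limit lies in $\mathcal U$ by \eqref{aL3}. Therefore the maximal interval is $[0,T]$. \qed

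\section{Local solutions and higher regularity}\label{s8}

In this section we prove Proposition \ref{Ploc}. As in \cite{NaWa1}, we avoid the loss of derivatives in the Schr\"odinger equation by measuring $\psi$ with powers of $H_A$. We use Moser's product estimate (see \cite[Chapter 13]{Tay}): if $\|f_i\|_\infty\leq K$ and $|\beta_1|+\ldots+|\beta_l|\leq r$, then
\begin{equation}\label{Moser}
\|\partial^{\beta_1}f_1\cdots\partial^{\beta_l}f_l\|_2\leq C(K,r,l)\sum_{i=1}^l\|f_i\|_{H^r}.
\end{equation}

We begin with the linear equation $i\partial_t\psi=H_A\psi$, for a given $A\in C^1([0,T]:H^\infty)$ with $\partial_tA=E$. The operator $H_A$ is symmetric and $[\partial^\beta,H_A]$ has order $|\beta|$. The usual energy method therefore gives a unique solution in $C^1([0,T]:H^\infty)$ for data in $H^\infty$, and $\|\psi\|_2$ is constant. For $n\geq1$ let $\mathcal C_n=[\partial_t,H_A^n]$. Then
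\begin{equation}\label{Hn}
\partial_t\|H_A^n\psi\|_2\leq\|\mathcal C_n\psi\|_2.
\end{equation}
The function $H_A^n\psi-(-\Delta)^n\psi$ is a sum of products
\begin{equation}\label{mono}
\partial^{\beta_1}A\cdots\partial^{\beta_l}A\,\partial^\beta\psi,\qquad l\geq1,\quad|\beta_1|+\ldots+|\beta_l|+|\beta|\leq2n-1.
\end{equation}
The function $\mathcal C_n\psi$ is a sum of the same products, with one factor $A$ replaced by $E$. In particular
\begin{equation}\label{C1}
\|\mathcal C_1\psi\|_2\leq C(\|A\|_{H^1})\|E\|_{H^1}\|\psi\|_{H^2}.
\end{equation}
If $s=2n\geq4$ and $\|A\|_{H^2}+\|\psi\|_{H^2}\leq K$, then \eqref{Moser}, \eqref{mono} and interpolation give
\begin{equation}\label{equiv}
\begin{split}
\|\psi\|_{H^s}&\leq C(K,s)\big(1+\|A\|_{H^{s-1}}+\|H_A^n\psi\|_2\big),\\
\|H_A^n\psi\|_2&\leq C(K,s)\big(\|A\|_{H^{s-1}}+\|\psi\|_{H^s}\big).
\end{split}
\end{equation}

\begin{proof}[Proof of Proposition \ref{Ploc} (a)]
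We treat $B$ as an independent unknown. Consider triples $U=(A,E,B)\in C([0,T]:H^\infty)$, $T\leq1$, with $\partial_tA=E$ and with the initial values determined by $\phi$. Given $U$, let $\psi$ solve $i\partial_t\psi=H_A\psi$ with the prescribed initial value, and define $J$ by \eqref{HJ}. Let $\Phi(U)=(\tilde A,\tilde E,\tilde B)$ solve
\begin{equation}\label{iter}
\begin{cases}
\partial_t\tilde A=\tilde E;\\
\partial_t\tilde E+\curl\tilde B=-[A\times B]-J;\\
\partial_t\tilde B-\curl\tilde E=[A\times E],
\end{cases}
\end{equation}
with the same initial values as $U$. Let $\mathcal N$ denote the pair of right-hand sides in the last two equations. Then
\begin{equation}\label{sym}
\|\Phi(U)(t)\|_{H^r}\leq C_0\|U(0)\|_{H^r}+C_0\int_0^t\|\mathcal N\|_{H^r}\,dt'.
\end{equation}
Let $U^0$ be the solution with $\mathcal N=0$, and let $U^{j+1}=\Phi(U^j)$.

Set $K=C_0\|U(0)\|_{H^3}+1$, and suppose that $\|U\|_{H^3}\leq K$ on $[0,T]$. By \eqref{ell}, \eqref{Hn}, \eqref{C1} and Gronwall's inequality, $\|\psi\|_{H^2}$ is bounded in terms of $\|\phi\|_{\bH^4}$. In particular $U$ and $\psi$ are bounded in $L^\infty$. For $s=2n\geq4$, \eqref{Moser} gives
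\begin{equation*}
\|\mathcal C_n\psi\|_2+\|\mathcal N\|_{H^{s-1}}\leq C_s\big(\|U\|_{H^{s-1}}+\|\psi\|_{H^s}\big),
\end{equation*}
where $C_s$ denotes constants depending on $s$ and $\|\phi\|_{\bH^s}$. By \eqref{Hn}, \eqref{equiv} and Gronwall's inequality,
\begin{equation}\label{tame}
\|\psi(t)\|_{H^s}+\|\mathcal N(t)\|_{H^{s-1}}\leq C_s\Big(1+\sup_{[0,t]}\|U\|_{H^{s-1}}\Big).
\end{equation}
The case $s=4$ and \eqref{sym} show that $\Phi$ preserves the bound $\|U\|_{H^3}\leq K$ if $T=T(\|\phi\|_{\bH^4})$ is small. For general $s$, the functions $b_j(t)=\sup_{[0,t]}\|U^j\|_{H^{s-1}}$ satisfy $b_{j+1}(t)\leq C_s(1+\int_0^tb_j)$. Hence they are bounded on $[0,T]$, uniformly in $j$. By \eqref{tame}, the corresponding wave functions are bounded in $H^s$.

We now estimate differences. Let $U,U'$ be bounded in $H^3$, and let the corresponding $\psi,\psi'$ be bounded in $H^4$. Constants $C'$ depend on these bounds and on $T$. With $w=H_A\psi-H_{A'}\psi'$ we have
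\begin{equation*}
\begin{split}
i\partial_t(\psi-\psi')&=H_A(\psi-\psi')+(H_A-H_{A'})\psi',\\
i\partial_tw&=H_Aw+(H_A-H_{A'})H_{A'}\psi'+i(\mathcal C_1\psi-\mathcal C_1'\psi').
\end{split}
\end{equation*}
Note that $\|(H_A-H_{A'})f\|_2\leq C'\|A-A'\|_{H^1}\|f\|_{H^2}$. The $L^2$ norms of the source terms in these two equations, and also $\|\mathcal N-\mathcal N'\|_{H^1}$, are therefore at most
\begin{equation*}
C'\big(\|U-U'\|_{H^1}+\|\psi-\psi'\|_{H^2}\big).
\end{equation*}
By \eqref{ell}, $\|\psi-\psi'\|_{H^2}\leq C'(\|w\|_2+\|\psi-\psi'\|_2+\|A-A'\|_{H^1})$. Gronwall's inequality then gives
\begin{equation}\label{diff}
\|(\psi-\psi')(t)\|_{H^2}+\|(\mathcal N-\mathcal N')(t)\|_{H^1}\leq C'\Big(\|(\psi-\psi')(0)\|_{H^2}+\sup_{[0,t]}\|U-U'\|_{H^1}\Big).
\end{equation}

It follows that $d_j(t)=\sup_{[0,t]}\|U^{j+1}-U^j\|_{H^1}$ satisfies $d_{j+1}(t)\leq C'\int_0^td_j$. So $U^j$ converges in $C([0,T]:H^1)$. By interpolation, $U^j$ and the corresponding wave functions converge in $C([0,T]:H^\infty)$. For the limit, $B-\curl A-\frac12[A\times A]$ has zero time derivative, so $B$ is the magnetic field of $A$. Since $\Div_A\curl_AB=[B\cdot B]=0$ and $[E\cdot E]=0$, the identity \eqref{cont} gives
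\begin{equation*}
\partial_t(\Div_AE-\rho)=-\Div_AJ-\partial_t\rho=0.
\end{equation*}
Thus the Gauss law persists, and the limit solves \eqref{eq}. Finally, for two solutions on any interval $[0,T]$, the bound \eqref{Lip} follows from \eqref{diff}, the $H^1$ energy inequality for \eqref{iter}, and Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Ploc} (b)]
In this proof the implicit constants depend on $T$, $K$, $s$ and $\|\phi\|_{\bH^2}$. By \eqref{M} and \eqref{Kato}, $F$ is bounded in $L^2\cap L^6$. Since $\partial_tA=E$, so is $A$. Then
\begin{equation*}
\|\nabla F\|_2\leq\|DF\|_2+C\|A\|_3\|F\|_6\lesssim1.
\end{equation*}
Integrating in time again, we obtain $\|A\|_{H^1}\lesssim1$, and \eqref{ell} gives $\|\psi\|_{H^2}\lesssim1$.

The missing derivative of $A$ is recovered from the relations
\begin{equation}\label{dc}
\curl A=B-\tfrac12[A\times A],\qquad\partial_t\Div A=\rho-[A\cdot E].
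\end{equation}
The first relation and \eqref{GN} give $\|A\|_{H^2}\lesssim1+\|\Div A\|_{H^1}$. The second gives $\partial_t\|\Div A\|_{H^1}\lesssim1+\|A\|_{H^2}$. By Gronwall's inequality $\|A\|_{H^2}\lesssim1$, which settles the case $s=2$.

Now let $s=2n\geq4$, and set
\begin{equation*}
Y=1+\|\Div A\|_{H^{s-1}}+\|F\|_{H^{s-1}}+\|H_A^n\psi\|_2.
\end{equation*}
By \eqref{dc} and \eqref{Moser}, $\|A\|_{H^s}\lesssim Y+\|A\|_{H^{s-1}}$. Interpolation and \eqref{equiv} then give $\|u\|_{\bH^s}\lesssim Y$. We do not yet control $\|F\|_\infty$, so we write
\begin{equation*}
F=W_0+\partial_jW_j,\qquad W_0=(1-\Delta)^{-1}F,\quad W_j=-\partial_jW_0.
\end{equation*}
The functions $W_0,\ldots,W_3$ are bounded in $L^\infty$, and their $H^s$ norms are $\lesssim Y$. We substitute this expression for $F$ and apply \eqref{Moser} with $r=s$ to the factors $A$, $W_\mu$ and $\psi$. The result is
\begin{equation*}
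\|\mathcal N\|_{H^{s-1}}+\|\rho-[A\cdot E]\|_{H^{s-1}}+\|\mathcal C_n\psi\|_2\lesssim Y.
\end{equation*}
By the energy inequality for the Maxwell system, \eqref{dc} and \eqref{Hn}, we have $Y(t)\lesssim Y(0)+\int_0^tY\,dt'$. Since $Y(0)$ is bounded in terms of $\|\phi\|_{\bH^s}$, Gronwall's inequality completes the proof.
\end{proof}

\end{document}
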